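\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=25mm]{geometry}
\newcommand{\real}{\mathbb{R}}
\newcommand{\rN}{\mathbb{R}^N}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Sl}{\mathcal{S}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\begin{document}

\title{\bf\Large The critical curve for ground states of an elliptic equation with mixed Sobolev growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract.}
We address the question, which goes back to Lin and Ni, of when the equation $\Delta u+u^p+u^q=0$ has a ground state in $\rN$, for $p$ subcritical and $q$ supercritical. We prove that a monotone curve $q=q^*(p)$ separates existence from nonexistence. This curve coincides with the line $q=2p-1$ if and only if $p$ does not exceed an explicit exponent, whose expression changes at $N=10$. In that range the explicit solution of Lin and Ni is the only ground state on the curve. The proofs compare, for different exponents, the trajectories of an autonomous polynomial system in three variables.
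\medskip

\noindent{\bf Keywords.} Semilinear equations; mixed Sobolev growth; ground states; critical curve; dynamical system.
\medskip

\noindent{\bf MSC2020.} 35J61, 35B33, 35B09, 34C37.}

\section{Introduction and main results}\label{Introduction}

This paper is concerned with the \emph{ground states} of a Lane-Emden equation with two powers, that is, with the classical solutions of
\begin{align}\label{P}
\Delta u+u^p+u^q=0,\quad u>0\;\;\textrm{ in }\rN,\qquad u(x)\to0\;\textrm{ as }|x|\to\infty,
\end{align}
where $N\geq3$ and $1<p<q$. We write $p_s=\frac{N}{N-2}$ and $p_\Delta=\frac{N+2}{N-2}$ for the Serrin and Sobolev exponents. There are no solutions if $p\le p_s$ or $q\le p_\Delta$, and there is a continuum of radial ones if $p\geq p_\Delta$, see \cite{BFP,QS}. What remains is the mixed range
\begin{align*}
\D=\{\,(p,q):\;p_s<p<p_\Delta<q\,\},
\end{align*}
to which all pairs of exponents are assumed to belong from now on. For $k>1$ we set
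\begin{align*}
\textstyle\alpha_k=\frac{2}{k-1},\qquad Z_k=N-2-\alpha_k .
\end{align*}

Zou \cite{Zou} proved that for $(p,q)\in\D$ every solution of \eqref{P} is radial about some point. Accordingly, in what follows a ground state is always a radial one, $u=u(r)$ with $r=|x|$. His theorem is not used in our proofs; it extends the nonexistence and uniqueness statements below to all solutions of \eqref{P}.

\begin{defin}
A ground state $u$ is called:
\begin{enumerate}[(i)]
\item \emph{fast decaying} if $r^{N-2}u(r)$ has a finite positive limit as $r\to\infty$;
\item \emph{slow decaying} if $r^{\alpha_p}u(r)$ has a finite positive limit as $r\to\infty$.
\end{enumerate}
\end{defin}

We begin with what is known. In 1988 Lin and Ni \cite{LN} observed that \eqref{P} has the slow decaying solution
\begin{align}\label{LinNi}
u(r)=\Big(\frac{\alpha_pZ_p}{r^2+Z_p^2/p}\Big)^{\frac1{p-1}}\qquad\textrm{when }\;q=2p-1.
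\end{align}
This raised the problem of finding the pairs in $\D$ for which a ground state exists. The main progress is due to Bam\'on, Flores and del Pino.

\begin{theorem}[\cite{BFP}]\label{Th BFP}
Let $m\geq1$ be an integer.
\begin{enumerate}[(i)]
\item For fixed $q$ and $p$ close enough to $p_\Delta$ there are at least $m$ fast decaying ground states.
\item The same holds for fixed $p$ and $q$ close enough to $p_\Delta$.
\item For fixed $q$ and $p$ close enough to $p_s$ there is no ground state.
\end{enumerate}
\end{theorem}

Campos \cite{Campos} described solutions with an almost critical exponent as towers of bubbles, and D\'avila and Guerra \cite{DG} found further slow decaying solutions for $(p,q)$ near $(p_s,p_\Delta)$. Flores \cite{Flores} showed that if
\begin{align*}
\textstyle p>p_c:=1+\frac{4}{N-4+2\sqrt{N-1}},
\end{align*}
then a slow decaying ground state is accompanied by infinitely many fast decaying ones, and any finite number of these survives a small change of the exponents. For recent Liouville theorems without scale invariance, with a discussion of \eqref{P}, we refer to Quittner and Souplet \cite{QS}.

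The pairs $(p,q)$ covered by these works lie near the boundary of $\D$ or near the line $q=2p-1$. As far as we know, no global description of the existence region was available, and no point of its boundary inside $\D$ had been identified.

To state our results we need the Joseph-Lundgren exponent $p_{JL}$ and one more number:
\begin{align*}
p_{JL}=\begin{cases}+\infty&\textrm{if }N\le10,\\ 1+\frac{4}{N-4-2\sqrt{N-1}}&\textrm{if }N\geq11,\end{cases}
\qquad
p_\#=\begin{cases}p_c&\textrm{if }N\le10,\\ \frac{N+2}{N-1}&\textrm{if }N\geq10.\end{cases}
\end{align*}
The two expressions for $p_\#$ agree at $N=10$, and $p_s<p_\#<p_\Delta$.

\begin{theorem}[The critical curve]\label{Th curve}
There exists a nondecreasing, left continuous function $q^*:(p_s,p_\Delta)\to(p_\Delta,+\infty)$, with $q^*(p)\geq2p-1$, such that:
\begin{enumerate}[(i)]
\item if $p_\Delta<q<q^*(p)$ then \eqref{P} has a fast decaying ground state;
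\item if $q>q^*(p)$ then \eqref{P} has no ground state;
\item if $q=q^*(p)<p_{JL}$ then \eqref{P} has a ground state.
\end{enumerate}
Moreover, $q^*$ is continuous and strictly increasing on the interval where $q^*<p_{JL}$.
\end{theorem}

\begin{theorem}[The explicit part of the curve]\label{Th explicit}
The function $q^*$ satisfies:
\begin{enumerate}[(i)]
\item if $p_s<p\le p_\#$ then $q^*(p)=2p-1$. Hence \eqref{P} has a ground state if and only if $q\le2p-1$. For $q=2p-1$ the only ground state is \eqref{LinNi};
\item if $p_\#<p<p_\Delta$ then $q^*(p)>2p-1$.
\end{enumerate}
\end{theorem}

Theorem \ref{Th BFP}(i) gives $q^*(p)\to+\infty$ as $p\to p_\Delta$. So, for $N\le10$, $q^*$ is an increasing homeomorphism onto $(p_\Delta,+\infty)$, and ground states exist exactly when $q\le q^*(p)$. The only case which the theorems leave undecided is $q=q^*(p)\geq p_{JL}$ with $p>p_\#$, which requires $N\geq11$. We have no formula for $q^*$ beyond $p_\#$. For $p>p_c$ the inequality in Theorem \ref{Th explicit}(ii) can also be deduced from \cite{Flores}; note that $p_\#<p_c$ when $N\geq11$.

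Our method comes from the work of Maia, Nornberg and Pacella \cite{MNP} on Pucci operators with a single power. In the variables used by Bidaut-V\'eron and Giacomini \cite{BV}, they reduce the radial equation to a quadratic system in the plane. They then obtain the critical exponent from the fact that regular trajectories with different exponents do not cross \cite[Proposition 4.2]{MNP}.

For \eqref{P} the exponent is replaced by the function $K=uf'(u)/f(u)$, where $f(u)=u^p+u^q$, and $K$ becomes a third unknown. A variable index of this kind is also familiar from stellar models, see \cite{HU}. Each pair $(p,q)$ now has a one parameter family of regular trajectories, and their projections on the plane may cross. However, if the interval $[p,q]$ is made narrower then $K$ decreases more slowly, and a projected trajectory cannot be \emph{tangent from above} to one of the wider interval. This weaker property suffices to sweep the whole family against a given ground state, provided that $-ru'/u$ is monotone along the latter. We prove that the ground state with the least value at the origin has this monotonicity. For Theorem \ref{Th explicit} we construct a surface through the trajectory of \eqref{LinNi} which, in the relevant region, is crossed in one direction only.

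In Section \ref{section system} we introduce the dynamical system. In Section \ref{section classification} we classify its regular trajectories and study the first ground state. Theorems \ref{Th curve} and \ref{Th explicit} are proved in Sections \ref{section curve} and \ref{section line}. Two standard arguments are postponed to the Appendix.

\section{The associated dynamical system}\label{section system}

Here we rewrite the radial equation as an autonomous system and collect its basic properties.

\subsection{The new variables and the regular trajectories}

For $\gamma>0$ let $u_\gamma$ be the solution of
\begin{align}\label{shooting}
u''+\tfrac{N-1}{r}u'+f(u)=0,\qquad u(0)=\gamma,\quad u'(0)=0,
\end{align}
on the maximal interval $[0,R(\gamma))$ where it is positive. It satisfies $u'<0$ for $r>0$. The functions of $t=\ln r$
\begin{align}\label{variables}
X=-\frac{ru'}{u},\qquad Z=-\frac{rf(u)}{u'},\qquad K=\frac{uf'(u)}{f(u)}
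\end{align}
satisfy $X,Z>0$, $p<K<q$ and, with a dot standing for $\frac{\rmd}{\rmd t}$,
\begin{align}\label{DS}
\left\{\begin{array}{l}
\dot X=XH,\qquad\qquad H:=X+Z-(N-2),\\
\dot Z=Z\,(N-KX-Z),\\
\dot K=-X\,(K-p)(q-K).
\end{array}\right.
\end{align}
We denote by $\ell$ the line $H=0$ of the plane $(X,Z)$. From \eqref{DS},
\begin{align}\label{flow on l}
\dot H=(K-1)\,Z\,(\alpha_K-X)\qquad\textrm{whenever }H=0.
\end{align}

It is convenient to compactify the family $u_\gamma$. For $\kappa\in[p,q]$ let $U_\kappa$ solve \eqref{shooting} with $\gamma=1$ and with $f$ replaced by
\begin{align*}
\textstyle f_\kappa(u)=\frac{q-\kappa}{q-p}\,u^p+\frac{\kappa-p}{q-p}\,u^q ,
\end{align*}
and let $[0,R_\kappa)$ be its interval of positivity. Through \eqref{variables}, written for $f_\kappa$, it defines a solution $\Gamma_\kappa$ of the same system \eqref{DS}, which we call a \emph{regular trajectory}. The map $\gamma\mapsto\kappa=\gamma f'(\gamma)/f(\gamma)$ is increasing from $(0,\infty)$ onto $(p,q)$, and
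$U_\kappa(r)=\gamma^{-1}u_\gamma(\sqrt{\gamma/f(\gamma)}\,r)$.
Thus $\Gamma_\kappa$ is the trajectory of $u_\gamma$ up to a shift in time. The extreme trajectories $\Gamma_p$ and $\Gamma_q$ lie in the invariant planes $K=p$ and $K=q$, and correspond to the Lane-Emden equations.

Near $r=0$ the function $U_\kappa$ is given by a power series in $r^2$. Hence $X,Z,K$ are smooth in $(r^2,\kappa,p,q)$ up to $r=0$, and
\begin{align}\label{origin}
X=r^2/N+O(r^4),\quad Z=N+O(r^2),\quad K=\kappa+O(r^2),\quad H=2+O(r^2).
\end{align}
If $R_\kappa<\infty$ then $U_\kappa'(R_\kappa)<0$. So the condition $R_\kappa<\infty$ is open in $(\kappa,p,q)$, and $R_\kappa$ is continuous where it is finite.

\subsection{Stationary points and local analysis}

In the plane $K=k$, with $k\in\{p,q\}$, the stationary points are
\begin{align*}
O=(0,0),\quad N_0=(0,N),\quad A_0=(N-2,0),\quad M_k=(\alpha_k,Z_k).
\end{align*}
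The points $A_0$ and $M_k$ lie on $\ell$. The point $N_0$ is a saddle, and the branch of its unstable manifold with $X>0$ is $\Gamma_k$. The linearization at $M_k$ has characteristic polynomial
\begin{align}\label{chi}
\chi_k(\sigma)=\sigma^2-(\alpha_k-Z_k)\,\sigma+2Z_k .
\end{align}
Since $\alpha_q<\frac{N-2}{2}<\alpha_p<N-2$, the point $M_p$ is a source and $M_q$ is a sink. The latter has nonreal eigenvalues if and only if $q<p_{JL}$. We shall use the following classical facts on the Lane-Emden equation \cite{Fowler,JL}:
\begin{align}\label{LE}
R_p<\infty;\qquad R_q=\infty\;\textrm{ and }\;\Gamma_q(t)\to M_q\;\textrm{ as }t\to+\infty.
\end{align}
The next statement is proved in the Appendix.

\begin{prop}\label{prop local}
Up to time shifts, exactly one solution of \eqref{DS} with $K>p$ converges to $(M_p,p)$ as $t\to+\infty$. Along it, $X<\alpha_p$ for large $t$ and
\begin{align}\label{slope}
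\lim_{t\to+\infty}\frac{H}{\alpha_p-X}=q-p .
\end{align}
\end{prop}

\subsection{A priori bounds}

\begin{prop}\label{AP bounds}
Let $\kappa\in[p,q]$. Along $\Gamma_\kappa$ one has $Z<N$. If $X(t_0)\geq N-2$ for some $t_0$, then $H>0$ for $t\geq t_0$ and $X$ blows up in finite time. Moreover, $R_\kappa=\infty$ if and only if $X<N-2$ along the whole trajectory.
\end{prop}

\begin{proof}
As $f_\kappa(U_\kappa)$ decreases in $r$, we have $-r^{N-1}U_\kappa'=\int_0^r s^{N-1}f_\kappa(U_\kappa)\,\rmd s>r^Nf_\kappa(U_\kappa(r))/N$, which means $Z<N$. If $X\geq N-2$ then $H\geq Z>0$, and $\dot X>X(X-N+2)$ forces blow-up in finite time. Finally, $X$ blows up in finite time exactly when $U_\kappa$ reaches zero.
\end{proof}

\section{Classification of solutions}\label{section classification}

We first record the behavior of the ground states at infinity. The alternative between fast and slow decay is well known, cf.\ \cite{BFP}; a short proof is included in the Appendix.

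\begin{prop}\label{prop infinity}
Along a ground state, $K\to p$ as $t\to+\infty$. Either $(X,Z)\to A_0$ and $u$ is fast decaying, or $(X,Z)\to M_p$ and $u$ is slow decaying. In both cases $H\to0$, and $H>0$ for large $t$.
\end{prop}

\subsection{The first arc of a regular trajectory}

By \eqref{origin}, each $\Gamma_\kappa$ starts above $\ell$. Its \emph{first arc} is the maximal initial piece on which $H>0$. On it $X$ increases from $0$ to a value $b(\kappa)\in(0,+\infty]$. Hence the first arc is a graph $Z=g_\kappa(X)$, $K=k_\kappa(X)$, where $g=g_\kappa$ and $k=k_\kappa$ are smooth on $[0,b(\kappa))$ and satisfy
\begin{align}\label{graph}
g'=\frac{g\,(N-kX-g)}{XH},\qquad k'=-\frac{(k-p)(q-k)}{H},\qquad H=X+g-(N-2).
\end{align}
We have $g(0)=N$, $k(0)=\kappa$ and $k'(0)=-\frac12(\kappa-p)(q-\kappa)$. Comparing the coefficients of $X$ and $X^2$ in $XHg'=g(N-kX-g)$, we find
\begin{align}\label{Taylor}
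g'(0)=-\frac{N\kappa}{N+2},\qquad (N+4)\,g''(0)=N(\kappa-p)(q-\kappa)-2g'(0)\big(1+\kappa+2g'(0)\big).
\end{align}

\begin{lem}\label{lem arcs}
For each $\kappa\in[p,q]$ exactly one of the following occurs:
\begin{enumerate}[(a)]
\item $b(\kappa)=+\infty$;
\item the first arc reaches $\ell$ in finite time, and $b(\kappa)<N-2$;
\item $\kappa\in(p,q)$ and the first arc is the whole trajectory of a ground state. Then $b(\kappa)=N-2$ if the decay is fast, and $b(\kappa)=\alpha_p$ if it is slow;
\item $\kappa=q$, the first arc is the whole of $\Gamma_q$, and $b(q)=\alpha_q$.
\end{enumerate}
In particular $b(q)<N-2$, and $H\to0$ at the end of the arc whenever $b(\kappa)<\infty$. Furthermore:
\begin{enumerate}[(i)]
\item $b$ is lower semicontinuous in $(\kappa,p,q)$, and $g_\kappa$ depends continuously on $(\kappa,p,q)$ in $C^1[0,\beta]$ for each $\beta<b(\kappa)$;
\item if (b) holds and $b(\kappa)\geq\alpha_p$, then $\dot H<0$ at the end of the arc and $b$ is continuous at $(\kappa,p,q)$;
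\item $b(p)=+\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
The alternatives follow from \eqref{LE} and Propositions \ref{AP bounds} and \ref{prop infinity}. Item (i) is continuous dependence on a compact interval of radii, on which $\rmd X/\rmd(r^2)=XH/(2r^2)$ is positive. In (ii) we have $K>p$, because $\kappa\neq p$ by (iii). So $\alpha_K<\alpha_p\le b(\kappa)$, and by \eqref{flow on l} the first zero of $H$ is simple.

For (iii), let $m=(N-Z)/X$ along $\Gamma_p$. Then $H=2-(m-1)X$ and $\dot m=Z(p-m)-mH$. Where $m=p_s$ one has $H=2Z/N$, and therefore $\dot m=Z(p-p_\Delta)<0$. Since $m(-\infty)=\frac{Np}{N+2}<p_s$, it follows that $m<p_s$ throughout. Thus $H>0$ while $X\le N-2$, and clearly also afterwards. As $R_p<\infty$, we get $b(p)=+\infty$.
\end{proof}

\subsection{The first ground state}

Assume that \eqref{P} has a ground state. The set $\{\kappa\in[p,q]:R_\kappa=\infty\}$ is closed and does not contain $p$. Hence there is a least $\gamma_1>0$ for which $u=u_{\gamma_1}$ is a ground state. We call it the \emph{first ground state}, and we set $\phi=\partial_\gamma u_\gamma|_{\gamma=\gamma_1}$. This function solves
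\begin{align*}
L\phi:=\phi''+\tfrac{N-1}{r}\phi'+f'(u)\phi=0,\qquad\phi(0)=1,\quad\phi'(0)=0 .
\end{align*}

\begin{lem}\label{lem two zeros}
The function $\phi$ has at most two zeros in $(0,\infty)$.
\end{lem}

\begin{proof}
For $\gamma\in(0,\gamma_1)$ the function $u_\gamma-u$ is negative at both ends of $[0,R(\gamma)]$, and its zeros are simple by uniqueness for the Cauchy problem. So their number does not depend on $\gamma$. We count them for small $\gamma$, writing $X_\gamma,H_\gamma$ for the variables of $u_\gamma$ and $X,H$ for those of $u$.

By Lemma \ref{lem arcs}(i) and (iii), there is $c\in(0,1)$ such that, for all small $\gamma$, $H_\gamma\geq c$ until $X_\gamma$ reaches $N-1$. Afterwards $H_\gamma\geq1$. By Proposition \ref{prop infinity} we may fix $\rho$ with $H<c$ for $r\geq\rho$. If also $\gamma<u(\rho)$, all the zeros of $u_\gamma-u$ lie in $(\rho,R(\gamma))$. On this interval
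\begin{align*}
\frac{\rmd}{\rmd t}\ln\frac{u_\gamma}{u}=X-X_\gamma,\qquad\frac{\rmd}{\rmd t}\ln\frac{X_\gamma}{X}=H_\gamma-H>0 .
\end{align*}
Hence $X-X_\gamma$ vanishes there at most once, and $u_\gamma-u$ at most twice.

The same bound then holds for all $\gamma<\gamma_1$. As $\gamma\uparrow\gamma_1$ we have $R(\gamma)\to\infty$ and $(u_\gamma-u)/(\gamma-\gamma_1)\to\phi$ locally uniformly. Since $\phi$ changes sign at each of its zeros, the result follows.
\end{proof}

Next we compare $\phi$ with $u$ and $ru'$, as is done in the uniqueness proofs of Coffman and Kwong \cite{Coffman,Kwong}.

\begin{prop}\label{prop monotone}
Along the first ground state, $H>0$ for all $t\in\real$.
\end{prop}

\begin{proof}
We regard all quantities as functions of $r$, and put $a=\alpha_K$, so that $a'>0$. The function $z=ru'=-Xu$ satisfies $Lz=-2f(u)$, while $Lu=(K-1)f(u)$. Define
\begin{align*}
J=r^{N-1}(\phi u'-u\phi'),\qquad Q=r^{N-1}(\phi z'-z\phi')+aJ=(a-X)J-r^{N-2}u\phi\,XH .
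\end{align*}
Then $J(0)=Q(0)=0$ and
\begin{align}\label{JQ}
J'=r^{N-1}(K-1)f(u)\,\phi,\qquad Q'=a'J,\qquad\Big(\frac{\phi}{u}\Big)'=-\frac{J}{r^{N-1}u^2}.
\end{align}
These relations are preserved if $\phi,J,Q$ all change sign. We first observe that
\begin{align}\label{opposite}
\textrm{if $J\neq0$ for all large $r$, then $\phi J<0$ for all large $r$.}
\end{align}
Indeed, say $J<0$, so that $\phi/u$ is increasing. If $\phi$ were not eventually positive, it would be eventually negative, and $J$ would be decreasing. Since $u\le Cr^{-\alpha_p}$, we would get $(\phi/u)'\geq c\,r^{2\alpha_p+1-N}$ with $c>0$. As $2\alpha_p>N-2$, this gives $\phi/u\to+\infty$, which is absurd.

Suppose now that $H$ vanishes somewhere. By \eqref{origin} and Proposition \ref{prop infinity} it has a first zero $r_1>0$ and a last zero $r_2\geq r_1$. By \eqref{flow on l},
\begin{align*}
a(r_1)\le X(r_1),\qquad a(r_2)\geq X(r_2).
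\end{align*}

\emph{Step 1: $J$ has a zero $s_1\in(0,r_1)$.} Otherwise $J>0$ in $(0,r_1)$, and $Q(r_1)>0$ by \eqref{JQ}. But $Q(r_1)=(a-X)J|_{r=r_1}\le0$.

\emph{Step 2: $J$ has a zero $s_2\in(r_2,\infty)$.} Otherwise, up to a change of sign, $J<0$ in $(r_2,\infty)$. Then $Q(r_2)\le0$ and $Q$ is strictly decreasing after $r_2$, so $\lim_{r\to\infty}Q<0$. By \eqref{opposite}, for large $r$ we have $\phi>0$; thus $J$ is increasing, and so bounded. Let $E=r^{N-2}u^2$. There is $\varepsilon>0$ with $\dot E/E=N-2-2X\le-\varepsilon$ for large $t$, and consequently
\begin{align*}
\frac{\rmd}{\rmd t}\,\frac{\phi}{u}=-\frac JE\le C\,\frac{\rmd}{\rmd t}\,\frac1E .
\end{align*}
Integrating, we see that $r^{N-2}u\phi=E\phi/u$ is bounded. Since $H\to0$ and $\lim(a-X)\le0$, the second expression for $Q$ yields $\liminf_{r\to\infty}Q\geq0$, a contradiction.

\emph{Step 3.} By Rolle's theorem and \eqref{JQ}, $\phi$ vanishes in $(0,s_1)$ and in $(s_1,s_2)$. By Lemma \ref{lem two zeros} it has no zero in $[s_2,\infty)$. Then $J$ has the sign of $\phi$ in $(s_2,\infty)$, against \eqref{opposite}.
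\end{proof}

\section{The critical curve}\label{section curve}

In this section we show that existence is inherited when the interval $[p,q]$ becomes narrower. For pairs in $\D$ we write
\begin{align*}
(p,q)\prec(\bar p,\bar q)\qquad\textrm{if }\;\bar p\le p,\;\;q\le\bar q,\;\textrm{ and }\;(p,q)\neq(\bar p,\bar q).
\end{align*}
In this case
\begin{align}\label{narrow}
(k-p)(q-k)<(k-\bar p)(\bar q-k)\qquad\textrm{for all }k\in[p,q]\cap(\bar p,\bar q).
\end{align}

\subsection{Comparison of regular trajectories}

Throughout this subsection $(p,q)\prec(\bar p,\bar q)$, and $\bar\kappa\in(\bar p,\bar q)$ is fixed. Barred quantities, such as $\bar g,\bar k,\bar H,\bar b$, refer to the first arc with parameters $(\bar\kappa,\bar p,\bar q)$. Unbarred ones refer to $(\kappa,p,q)$, with $\kappa\in[p,q]$. The following lemma takes the place of the non-crossing property of \cite{MNP}.

\begin{lem}\label{lem touch}
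Let $0<\beta\le\min\{b(\kappa),\bar b\}$, and assume $g_\kappa\geq\bar g$ in $[0,\beta)$. Then $\kappa<\bar\kappa$, and $g_\kappa>\bar g$ in $(0,\beta)$.
\end{lem}

\begin{proof}
The first formula in \eqref{Taylor} gives $\kappa\le\bar\kappa$. If $\kappa=\bar\kappa$, the second one and \eqref{narrow} give $g_\kappa''(0)<\bar g''(0)$, which is impossible.

Suppose that $g_\kappa=\bar g$ at a point of $(0,\beta)$. There $g_\kappa'=\bar g'$, so $k_\kappa=\bar k=:k$ by \eqref{graph}. Differentiating \eqref{graph}, at that point we obtain
\begin{align*}
g_\kappa''-\bar g''=-\frac{\bar g}{\bar H}\,(k_\kappa'-\bar k')=\frac{\bar g}{\bar H^2}\,\big[(k-p)(q-k)-(k-\bar p)(\bar q-k)\big]<0 .
\end{align*}
This cannot happen at a minimum of $g_\kappa-\bar g$.
\end{proof}

We must also prevent intersections from being created at $A_0$.

\begin{lem}\label{lem A0}
Let $\bar b=N-2$. There is $X_0\in(0,N-2)$, independent of $\kappa$, such that if $b(\kappa)\geq N-2$ and $g_\kappa(X_0)>\bar g(X_0)$, then $g_\kappa>\bar g$ in $[X_0,N-2)$.
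\end{lem}

\begin{proof}
Set $\eta=\bar p(N-2)-N>0$ and $\mathcal{Q}=[X_0,N-2]\times(0,\bar g(X_0)]$. We denote by $o(1)$ any quantity which tends to zero as $X_0\to N-2$, uniformly in $\kappa$ and in the point considered. For $X\geq X_0$, $Z>0$ and $K\in[\bar p,\bar q]$ we have
\begin{align*}
D:=KX+Z-N\geq\eta+o(1)>0 .
\end{align*}
Thus $Z$ decreases along both arcs when $X\geq X_0$. In $\mathcal Q$ we also have $H=o(1)$. So, for $X_0$ close to $N-2$, the function $F(X,Z,K)=XH/D$ satisfies $\partial_XF>0$ in $\mathcal Q$, and $\partial_KF<0$ where $H>0$.

Suppose that the two graphs meet at a first point $X_1\in(X_0,N-2)$. There $g_\kappa'\le\bar g'$, that is, $K\geq\bar K>\bar p$. From this point on we parametrize both arcs by $s=-\ln Z\geq s_1$. They remain in $\mathcal Q$ as long as their abscissa does not exceed $N-2$. During this time $\rmd X/\rmd s=F(X,Z,K)$, $\rmd\bar X/\rmd s=F(\bar X,Z,\bar K)$, and
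\begin{align*}
\frac{\rmd}{\rmd s}\ln(K-\bar p)&=-\frac XD\,\frac{(K-p)(q-K)}{K-\bar p}\geq-\frac{N-2}{\eta}\,(q-p)+o(1),\\
\frac{\rmd}{\rmd s}\ln(\bar K-\bar p)&=-\frac{\bar X}{\bar D}\,(\bar q-\bar K)=-\frac{N-2}{\eta}\,(\bar q-\bar p)+o(1).
\end{align*}
Since $q-p<\bar q-\bar p$, for a suitable $X_0$ it follows that $K>\bar K$ when $s>s_1$. Therefore
\begin{align*}
\frac{\rmd}{\rmd s}(\bar X-X)>F(\bar X,Z,\bar K)-F(X,Z,\bar K)=c(s)\,(\bar X-X),\qquad c(s)>0 .
\end{align*}
Hence $\bar X-X$ is positive and increasing for $s>s_1$. As $\bar X<N-2$, the unbarred arc never leaves $\mathcal Q$, and $X$ stays bounded away from $N-2$ on it. This contradicts $b(\kappa)\geq N-2$.
\end{proof}

Now we introduce a condition which implies existence and is stable under perturbations.

\begin{defin}
We denote by $\Rr$ the set of $(p,q)\in\D$ for which there is $\kappa_0\in(p,q]$ such that $b>\alpha_p$ on $[p,\kappa_0]$ and $b(\kappa_0)<N-2$.
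\end{defin}

\begin{lem}\label{lem R}
The set $\Rr$ is open. For $(p,q)\in\Rr$ there is a fast decaying ground state.
\end{lem}

\begin{proof}
If $\alpha_p<b(\kappa)<N-2$, then case (b) of Lemma \ref{lem arcs} holds, and $b$ is continuous at $(\kappa,p,q)$. Write $\kappa=p+\theta(q-p)$ with $\theta\in[0,\theta_0]$. The lower semicontinuity of $b$ on this compact set, and its continuity at $\theta_0$, show that $\Rr$ is open.

Next, the sets $\{b>N-2\}$ and $\{b<N-2\}$ are relatively open in $[p,\kappa_0]$, and contain $p$ and $\kappa_0$ respectively. So $b(\kappa)=N-2$ for some $\kappa\in(p,\kappa_0)$. By Lemma \ref{lem arcs} this is a fast decaying ground state.
\end{proof}

\begin{prop}\label{prop sweep}
If $\alpha_{\bar p}\le\bar b\le N-2$, then $(p,q)\in\Rr$.
\end{prop}

\begin{proof}
Assume $(p,q)\notin\Rr$. The set $\I=\{\kappa\in[p,q]:\,b>\alpha_p\textrm{ on }[p,\kappa]\}$ is a relatively open interval which contains $p$. By our assumption $b\geq N-2$ on $\I$, and so $q\notin\I$. Let
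\begin{align*}
\Sl=\{\,\kappa\in\I:\;\kappa<\bar\kappa\;\textrm{ and }\;g_\kappa>\bar g\textrm{ in }(0,\bar b)\,\}.
\end{align*}
We show that $\Sl$ is nonempty, open and closed in $[p,q]$, which contradicts $q\notin\Sl$.

\emph{Step 1: $p\in\Sl$.} Since $k_p\equiv p$, the function $\psi=g_p-\bar g$ satisfies
\begin{align*}
\psi'=c(X)\,\psi+\frac{\bar g}{\bar H}\,(\bar k-p)\qquad\textrm{in }(0,\bar b),
\end{align*}
with $c$ continuous. As $\bar k$ decreases, $\psi\,e^{-\int c}$ is increasing on the initial interval where $\bar k>p$, and nonincreasing on the final interval where $\bar k\le p$. If the initial interval is nonempty then $\bar\kappa>p$, and $\psi>0$ near $0$ by \eqref{Taylor}. Also $\psi>0$ near $\bar b$, because $\bar H\to0$ while $b(p)=+\infty$. Thus $\psi>0$ on both intervals, and Lemma \ref{lem touch} gives $p<\bar\kappa$.

\emph{Step 2: $\Sl$ is open.} Let $\kappa\in\Sl$, so that $g_\kappa'(0)>\bar g'(0)$. If $\bar b<N-2$, then $\bar b<b(\kappa)$, and the strict inequality $g_\kappa>\bar g$ extends to $X=\bar b$, where $\bar H=0$. By Lemma \ref{lem arcs}(i) it persists on $(0,\bar b]$ for nearby values of $\kappa$. If $\bar b=N-2$, it persists in the same way on $(0,X_0]$, and then on $(0,N-2)$ by Lemma \ref{lem A0}.

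\emph{Step 3: $\Sl$ is closed.} Let $\kappa_j\in\Sl$ and $\kappa_j\to\kappa$. Then $g_\kappa\geq\bar g$ where both functions are defined. Since $\bar H>0$ on $[0,\bar b)$, the first arc of $\Gamma_\kappa$ cannot end before $\bar b$. Hence
\begin{align*}
b(\kappa)\geq\bar b\geq\alpha_{\bar p}\geq\alpha_p .
\end{align*}
By Lemma \ref{lem touch}, $\kappa<\bar\kappa$ and $g_\kappa>\bar g$ in $(0,\bar b)$. As $[p,\kappa)\subset\I$, it remains to exclude $b(\kappa)=\alpha_p$.

In that case the first arc of $\Gamma_\kappa$ cannot reach $\ell$ in finite time, by Lemma \ref{lem arcs}(ii) and $b(\kappa_j)\geq N-2$. So it is a slow decaying ground state, and $H/(\alpha_p-X)\to q-p$ by \eqref{slope}. Moreover $\bar b=\alpha_p$ and $\bar p=p$, whence $q<\bar q$. If the barred arc is a slow decaying ground state, then $\bar H/(\alpha_p-X)\to\bar q-p$. Otherwise $\bar H$ has a simple zero at a finite time $T$, with $\alpha_p-X=O((T-t)^2)$, and $\bar H/(\alpha_p-X)\to+\infty$. Either way $g_\kappa<\bar g$ near $\alpha_p$, a contradiction.
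\end{proof}

\subsection{The critical exponent}

Let $\G$ be the set of $(p,q)\in\D$ for which \eqref{P} has a ground state. By Lemma \ref{lem R}, $\Rr\subset\G$.

\begin{corol}\label{cor order}
If $(\bar p,\bar q)\in\G$ and $(p,q)\prec(\bar p,\bar q)$, then $(p,q)\in\Rr$.
\end{corol}

\begin{proof}
By Proposition \ref{prop monotone}, the first ground state for $(\bar p,\bar q)$ has $\bar b\in\{\alpha_{\bar p},N-2\}$. So Proposition \ref{prop sweep} applies.
\end{proof}

We define
\begin{align}\label{def q*}
q^*(p)=\sup\{\,q:\,(p,q)\in\G\,\},
\end{align}
and note that $q^*(p)\geq2p-1>p_\Delta$ because of \eqref{LinNi}.

\begin{prop}\label{prop finite}
For every $p\in(p_s,p_\Delta)$ one has $q^*(p)<\infty$.
\end{prop}

\begin{proof}
Suppose that $(p,q_j)\in\G$ with $q_j\to\infty$. Let $(X_j,Z_j,K_j)$ be the trajectories of the first ground states, and $g_j,k_j$ their graphs. They satisfy $0<H_j<N$, and $X_j$ increases from $0$ to at least $\alpha_p>\frac{N-2}2$.

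Fix $\varepsilon\in(0,\frac{N-2}{6})$. On $[\varepsilon,3\varepsilon]$ we have $\frac{N-2}{2}<g_j<N$. If $k_j(2\varepsilon)\geq N/\varepsilon$, then \eqref{graph} gives
\begin{align*}
(\ln g_j)'\le-\tfrac1N\big(k_j(2\varepsilon)-N/\varepsilon\big)\qquad\textrm{on }[\varepsilon,2\varepsilon].
\end{align*}
So in any case $k_j(2\varepsilon)\le C_\varepsilon$, with $C_\varepsilon$ independent of $j$. For large $j$ it follows that $(\ln(k_j-p))'\le-(q_j-C_\varepsilon)/N$ on $[2\varepsilon,3\varepsilon]$. Hence $k_j\to p$ uniformly for $X\geq3\varepsilon$.

Shift time so that $X_j(0)=\frac{N-2}{2}$. Then $X_j(t)\geq X_j(0)e^{Nt}$ for $t\le0$, and therefore $K_j\to p$ locally uniformly in $\real$. Along a subsequence, $(X_j,Z_j)$ converges to a bounded solution $(X,Z)$ of \eqref{DS} in the plane $K=p$, defined on $\real$, with $H\geq0$ and $X(0)=\frac{N-2}{2}$.

As $t\to-\infty$, $X$ has a limit $X_-\in[0,\frac{N-2}{2}]$, and the set of limit points of $(X,Z)$ is a compact invariant subset of $\{X=X_-,\,H\geq0\}$. If $X_->0$, invariance forces $H=0$ on this set, which is then a stationary point. This is impossible, since $X_-<\alpha_p$. So $X_-=0$, and the only such invariant set is $\{N_0\}$. Thus $(X,Z)$ is a time shift of $\Gamma_p$. But $\Gamma_p$ is unbounded, a contradiction.
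\end{proof}

\begin{prop}\label{prop closed}
If $(p_j,q_j)\in\G$ converges to $(p,q)\in\D$ and $q<p_{JL}$, then $(p,q)\in\G$.
\end{prop}

\begin{proof}
We may assume that the parameters $\kappa_j$ of the first ground states converge to some $\kappa\in[p,q]$. Then $R_\kappa=\infty$, so $\kappa\neq p$. Also $H\geq0$ along $\Gamma_\kappa$, by Proposition \ref{prop monotone}. On the other hand, $\Gamma_q$ spirals around $M_q\in\ell$, so that $H$ changes sign along it. Hence $\kappa\in(p,q)$, and $\Gamma_\kappa$ is the trajectory of a positive entire solution. This solution tends to zero, since $r^2u^{p-1}\le XZ$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th curve}]
The function \eqref{def q*} is finite by Proposition \ref{prop finite}, and (ii) holds by definition. By Corollary \ref{cor order}, $q^*$ is nondecreasing and $(p,q)\in\Rr$ whenever $p_\Delta<q<q^*(p)$. Lemma \ref{lem R} then gives (i). It also shows that $q^*$ is lower semicontinuous, hence left continuous.

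Now let $q^*(p)<p_{JL}$. Proposition \ref{prop closed} gives (iii). Consequently, for $p'>p$ the pair $(p',q^*(p))$ lies in the open set $\Rr$, and $q^*(p')>q^*(p)$. If $q^*$ had a jump at $p$, we could choose $q\in(q^*(p),p_{JL})$ with $(p',q)\in\G$ for all $p'\in(p,p_\Delta)$. Proposition \ref{prop closed} would give $(p,q)\in\G$, against (ii).
\end{proof}

\section{The Lin-Ni line}\label{section line}

In this section we locate the line $q=2p-1$ with respect to the critical curve. We write $\alpha=\alpha_p$, $\chi=\chi_p$ and $\delta=q-(2p-1)$.

For the solution \eqref{LinNi} one has $X=\alpha r^2/(r^2+Z_p^2/p)$, so $H=\dot X/X=2(1-X/\alpha)$. Its trajectory therefore projects onto the segment $Z=N-pX$ which joins $N_0$ to $M_p$. To measure the deviation from it, along any regular trajectory we set
\begin{align*}
V=\frac{N-Z}{X}-p,\qquad Y=(K-p)Z,\qquad W=Y+p\,[\,2(N-1)-2Z-(p+1)X\,].
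\end{align*}
Since $Z=N-(V+p)X$, we have
\begin{align}\label{HW}
H=2(1-X/\alpha)-VX,\qquad W=Y-pH+pVX .
\end{align}

\begin{lem}\label{lem VW}
The functions $V$ and $W$ satisfy
\begin{align}\label{VW}
\dot V=W-(N+H-VX)\,V,\qquad\dot W=X\,[\,(V+p+1)W-2p(N-1)V-\delta Y\,].
\end{align}
\end{lem}

\begin{proof}
From \eqref{DS} we get $\dot Z=X(VZ-Y)$ and $\dot Y=XY(V+p-q)$. Hence $\dot V=Y-VZ-(V+p)H$, which is the first equation by \eqref{HW}. Next,
\begin{align*}
\dot W/X=(V+p+1-\delta)Y-2pVZ-p(p+1)H .
\end{align*}
Subtracting $(V+p+1)W$ and using \eqref{HW}, we are left with $-\delta Y+pV[H-2Z-(V+p+1)X]$. The bracket equals $-2(N-1)$.
\end{proof}

Since $\alpha p=\alpha+2$, formula \eqref{chi} gives the identity
\begin{align}\label{identity}
\alpha\,[\,(p+1)(N+\sigma)-2p(N-1)\,]=(N+\sigma)\,\sigma-\chi(\sigma)\qquad\textrm{for all }\sigma\in\real .
\end{align}
The exponent $p_\#$ enters through the next lemma.

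\begin{lem}\label{lem root}
If $p\le p_\#$ then $\chi$ has a root in $(0,2]$. If $p>p_\#$ then $\chi>0$ on $(-\infty,2]$.
\end{lem}

\begin{proof}
As $\alpha>Z_p>0$, we have $\chi>0$ on $(-\infty,0]$. With $\tau=\sigma+1$,
\begin{align*}
\chi(\sigma)=\tau\,\Big[\,N-4+\tau+\frac{N-1}{\tau}-\frac{4}{p-1}\,\Big].
\end{align*}
On $[1,3]$ the bracket is least at $\tau=\min\{3,\sqrt{N-1}\}$, where it equals $\frac{4}{p_\#-1}-\frac4{p-1}$.
\end{proof}

\subsection{The case $p\le p_\#$}

\begin{prop}\label{prop rigid}
Let $p\le p_\#$ and $q\geq2p-1$, and let $u$ be a ground state. Then $q=2p-1$ and $u$ is given by \eqref{LinNi}.
\end{prop}

\begin{proof}
Let $\sigma\in(0,2]$ be a root of $\chi$, and let $\omega=N+\sigma$. From $2Z_p=\sigma(\alpha-Z_p-\sigma)<\sigma\alpha$ we get $\sigma>(p-1)Z_p=p(N-2)-N$, that is,
\begin{align}\label{omega}
\omega>p(N-2).
\end{align}
Consider $\Phi=W-\omega V$. By \eqref{VW} and \eqref{identity},
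\begin{align}\label{Phi}
\dot\Phi=c\,\Phi+\omega V\Theta-\delta XY,\qquad c=(V+p+1)X-\omega,
\end{align}
where, in view of \eqref{HW},
\begin{align}\label{Theta}
\Theta=H-\sigma(1-X/\alpha)=(2-\sigma)(1-X/\alpha)-VX .
\end{align}

\emph{Step 1. Assume that $V(t_1)<0$, and that at each time $t\le t_1$ either $X\le\alpha$ or $H\geq0$. Then $\Phi(t_1)<0$.}

Let $(t_0,t_1]$, with $t_0\geq-\infty$, be the maximal interval of this form on which $V<0$. There $\Theta>0$: we use the second expression in \eqref{Theta} if $X\le\alpha$, and the first one if $X>\alpha$. By \eqref{Phi}, the function $\Psi(t)=\Phi(t)\exp\int_t^{t_1}c$ is strictly decreasing on this interval. If $t_0$ is finite, then $V(t_0)=0$ and $\Phi(t_0)=W(t_0)=\dot V(t_0)\le0$. If $t_0=-\infty$, then $\Psi(t)\to0$ as $t\to-\infty$, because $\Phi$ stays bounded and $c\to-\omega$ by \eqref{origin}. In both cases $\Phi(t_1)=\Psi(t_1)<0$.

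\emph{Step 2: $X\le\alpha$ for all $t$.} Otherwise let $t_*=\inf\{t:X(t)>\alpha\}$. Then $H(t_*)\geq0$. Equality would give $\dot H(t_*)<0$ by \eqref{flow on l}, and so $X<\alpha$ just after $t_*$. Hence $H(t_*)>0$. Let $[t_*,T)$, with $T\le+\infty$, be the maximal interval on which $H>0$. There $X\geq\alpha$, so $V<0$ by \eqref{HW}, and $\Phi<0$ by Step 1.

As $t\to T$ we have $H\to0$ and $X\to X_T\in(\alpha,N-2]$, by Propositions \ref{AP bounds} and \ref{prop infinity}. Thus $V\to V_T<0$. Since $\Phi=Y-pH+V(pX-\omega)$ and $Y>0$, from \eqref{omega} we deduce
\begin{align*}
\liminf_{t\to T}\Phi\geq V_T\,(pX_T-\omega)>0,
\end{align*}
a contradiction.

\emph{Step 3.} By Step 2, $u$ is slow decaying, and $V\to0$ as $t\to+\infty$. By \eqref{slope} and \eqref{HW}, $VX/(\alpha-X)\to-\delta$. Suppose $\delta>0$. For large $t$ we would have $V<0$, then $\Phi<0$ by Step 1, and finally
\begin{align*}
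\dot V=\Phi+(\sigma-H+VX)\,V<0 .
\end{align*}
This is incompatible with $V\to0$. So $\delta=0$. By Proposition \ref{prop local}, $u$ has the same trajectory as \eqref{LinNi}. The two solutions then have the same $\kappa$, hence the same value at the origin.
\end{proof}

\subsection{The case $p>p_\#$}

Here we take $q=2p-1$. By \eqref{Taylor}, the solution \eqref{LinNi} corresponds to $\bar\kappa=\frac{(N+2)p}{N}$. Its first arc is $\bar g(X)=N-pX$, with $\bar b=\alpha$.

\begin{lem}\label{lem oscillation}
Let $p>p_\#$. For every $\kappa<\bar\kappa$ close enough to $\bar\kappa$, one has $g_\kappa<\bar g$ at some point of $(0,\alpha)$.
\end{lem}

\begin{proof}
Along $\Gamma_{\bar\kappa}$ we have $V=W=0$ and $H=2(1-x)$, where $x=X/\alpha$ increases from $0$ to $1$. Let $v$ and $w$ be the derivatives of $V$ and $W$ with respect to $\kappa$ at $\bar\kappa$, for fixed $t$. By \eqref{VW},
\begin{align}\label{linearized}
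\dot v=w-(N+2-2x)\,v,\qquad\dot w=\alpha x\,[\,(p+1)w-2p(N-1)v\,].
\end{align}
At $r=0$ one has $V=\frac{N\kappa}{N+2}-p$ and $W=N(\kappa-p)-2p$. So $v\to\frac{N}{N+2}$ and $w\to N$ as $t\to-\infty$.

Suppose that $v>0$ in $\real$. Then $\Sigma=w/v-N$ tends to $2$ at $-\infty$ and, by \eqref{identity}, satisfies
\begin{align*}
\dot\Sigma=(1-x)(N+\Sigma)(2-\Sigma)-x\,\chi(\Sigma).
\end{align*}
By Lemma \ref{lem root}, there is $\varepsilon>0$ such that the right hand side is negative for $\Sigma\in[2,2+\varepsilon]$. Hence $\Sigma\le2$ in $\real$. The same lemma gives $\chi(\Sigma)\geq2c\,(1+\Sigma^2)$ for some $c>0$. Since $x\to1$, we obtain $\dot\Sigma\le-c\,(1+\Sigma^2)$ for large $t$. So $\Sigma$ blows up in finite time, a contradiction.

Thus $v$ has a zero, which is simple by \eqref{linearized}, and $v(t_1)<0$ for some $t_1$. For $\kappa<\bar\kappa$ close to $\bar\kappa$ we then have $V(t_1)>0$, $X(t_1)<\alpha$, and $H>0$ on $(-\infty,t_1]$. This means that $g_\kappa<\bar g$ at $X(t_1)$.
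\end{proof}

\begin{prop}\label{prop beyond}
If $p>p_\#$ then $(p,2p-1)\in\Rr$.
\end{prop}

\begin{proof}
Assume the contrary, and define $\I$ and $\Sl$ as in the proof of Proposition \ref{prop sweep}, with the present $\bar\kappa$, $\bar g$ and $\bar b$. Since $\bar\kappa>p$ and $\bar b<N-2$, Steps 1 and 2 of that proof need neither Lemma \ref{lem touch} nor Lemma \ref{lem A0}. They show that $p\in\Sl$ and that $\Sl$ is open.

Let $\kappa_j\in\Sl$ and $\kappa_j\to\kappa$. By Lemma \ref{lem oscillation} we have $\kappa<\bar\kappa$, so $\Gamma_\kappa$ and $\Gamma_{\bar\kappa}$ are distinct orbits of the same system. As in Step 3, $b(\kappa)\geq\alpha$ and $g_\kappa\geq\bar g$ in $(0,\alpha)$. At a point of equality we would have $g_\kappa'=\bar g'$, hence $k_\kappa=\bar k$, and the two orbits would meet. So $g_\kappa>\bar g$ in $(0,\alpha)$. If $b(\kappa)=\alpha$, then Lemma \ref{lem arcs}(ii) and $b(\kappa_j)\geq N-2$ show that $\Gamma_\kappa$ is a second slow decaying orbit, against Proposition \ref{prop local}. Therefore $\kappa\in\Sl$.

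It follows that $\Sl=[p,q]$, which contradicts $q\notin\I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th explicit}]
Item (i) follows from \eqref{LinNi}, Proposition \ref{prop rigid} and Theorem \ref{Th curve}(i). Item (ii) follows from Proposition \ref{prop beyond}, since $\Rr$ is an open subset of $\G$.
\end{proof}

\section{Appendix}

\subsection{Local study}

\begin{proof}[Proof of Proposition \ref{prop local}]
Put $\alpha=\alpha_p$ and $d=q-p$. The Jacobian matrix of \eqref{DS} at $(M_p,p)$ is
\begin{align*}
\begin{pmatrix}\alpha&\alpha&0\\-pZ_p&-Z_p&-\alpha Z_p\\0&0&-\alpha d\end{pmatrix}.
\end{align*}
Its eigenvalues are $-\alpha d$ and the roots of $\chi_p$, which have positive real part. So the stable manifold is a curve, tangent to the eigenvector
\begin{align*}
\big(\xi,\,-(1+d)\,\xi,\,1\big),\qquad\xi=-\frac{\alpha^2Z_p}{\chi_p(-\alpha d)}<0 .
\end{align*}
Exactly one of its branches lies in $K>p$. On it $X-\alpha\sim\xi\,(K-p)$ and $H\sim-d\,\xi\,(K-p)$, which gives both assertions.
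\end{proof}

\subsection{Behavior at infinity}

\begin{proof}[Proof of Proposition \ref{prop infinity}]
Since $u\to0$, we have $K\to p$. Put $\alpha=\alpha_p$ and $y=r^\alpha u$. Then $XZ=y^{p-1}(1+u^{q-p})$ and $\dot y=(\alpha-X)\,y$, so $y$ and $\dot y$ are bounded by Proposition \ref{AP bounds}. Moreover,
\begin{align*}
\ddot y-(\alpha-Z_p)\,\dot y-\alpha Z_p\,y+y^p+e^{-\alpha(q-p)t}y^q=0 .
\end{align*}
Multiplying by $\dot y$ and integrating, we get $\int_0^\infty\dot y^2\,\rmd t<\infty$, because $\alpha\neq Z_p$. The second and third derivatives of $y$ are bounded for $t\geq0$, so $\dot y\to0$ and $\ddot y\to0$. By the equation, $y$ tends either to $(\alpha Z_p)^{1/(p-1)}$ or to $0$.

In the first case $u$ is slow decaying and $(X,Z)\to M_p$. Then $H>0$ for large $t$, by Proposition \ref{prop local}.

In the second case $XZ\to0$, so $\dot X=X(X-N+2)+o(1)$ and $X$ tends to $0$ or to $N-2$. The limit $0$ is excluded, since it would make $y$ eventually increasing. Hence $(X,Z)\to A_0$. Now $\dot Z/Z\to N-p(N-2)<0$, so $Z$ is integrable at $+\infty$. As $\frac{\rmd}{\rmd t}\ln(-r^{N-1}u')=Z$, the solution is fast decaying. Finally, \eqref{flow on l} shows that $\dot H<0$ at every sufficiently large zero of $H$. So $H$ eventually has a constant sign, which is positive because $X$ tends to $N-2$ from below.
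\end{proof}

\begin{thebibliography}{99}

\bibitem{BFP}
R.~Bam\'on, I.~Flores, and M.~del Pino.
\newblock Ground states of semilinear elliptic equations: a geometric approach.
\newblock {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 17(5):551--581, 2000.

\bibitem{BV}
M.-F. Bidaut-V\'eron and H.~Giacomini.
\newblock A new dynamical approach of Emden-Fowler equations and systems.
\newblock {\em Adv. Differential Equations}, 15(11-12):1033--1082, 2010.

\bibitem{Campos}
J.~Campos.
\newblock ``Bubble-tower'' phenomena in a semilinear elliptic equation with mixed Sobolev growth.
\newblock {\em Nonlinear Anal.}, 68:1382--1397, 2008.

\bibitem{Coffman}
C.~V. Coffman.
\newblock Uniqueness of the ground state solution for $\Delta u-u+u^3=0$ and a variational characterization of other solutions.
\newblock {\em Arch. Rational Mech. Anal.}, 46:81--95, 1972.

\bibitem{DG}
J.~D\'avila and I.~Guerra.
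\newblock Slowly decaying radial solutions of an elliptic equation with subcritical and supercritical exponents.
\newblock {\em J. Anal. Math.}, 129:367--391, 2016.

\bibitem{Flores}
I.~Flores.
\newblock A resonance phenomenon for ground states of an elliptic equation of Emden-Fowler type.
\newblock {\em J. Differential Equations}, 198:1--15, 2004.

\bibitem{Fowler}
R.~H. Fowler.
\newblock Further studies of Emden's and similar differential equations.
\newblock {\em Quart. J. Math. Oxford Ser.}, 2:259--288, 1931.

\bibitem{HU}
J.~M. Heinzle and C.~Uggla.
\newblock Newtonian stellar models.
\newblock {\em Ann. Physics}, 308:18--61, 2003.

\bibitem{JL}
D.~D. Joseph and T.~S. Lundgren.
\newblock Quasilinear Dirichlet problems driven by positive sources.
\newblock {\em Arch. Rational Mech. Anal.}, 49:241--269, 1973.

\bibitem{Kwong}
M.~K. Kwong.
\newblock Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb{R}^n$.
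\newblock {\em Arch. Rational Mech. Anal.}, 105:243--266, 1989.

\bibitem{LN}
C.-S. Lin and W.-M. Ni.
\newblock A counterexample to the nodal domain conjecture and a related semilinear equation.
\newblock {\em Proc. Amer. Math. Soc.}, 102:271--277, 1988.

\bibitem{MNP}
L.~Maia, G.~Nornberg, and F.~Pacella.
\newblock A dynamical system approach to a class of radial weighted fully nonlinear equations.
\newblock arXiv:2006.13093, 2020.

\bibitem{QS}
P.~Quittner and Ph.~Souplet.
\newblock Liouville theorems and universal estimates for superlinear elliptic problems without scale invariance.
\newblock arXiv:2407.04154, 2024.

\bibitem{Zou}
H.~Zou.
\newblock Symmetry of ground states of semilinear elliptic equations with mixed Sobolev growth.
\newblock {\em Indiana Univ. Math. J.}, 45:221--240, 1996.

\end{thebibliography}

\end{document}
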